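# Capacity Limits of Spectrum Sharing among Many Multiuser Multiantenna Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiuser diversity lets a secondary system share a band using little channel knowledge, but the known throughput is inversely proportional to the number of protected antennas. This paper asks how many systems can share a band on such knowledge. There are $K$ systems, each with an $m$-antenna base station and $n$ users of power $P$, under Rayleigh block fading. Each user knows its own outgoing channels and may announce $B$ bits about them. Under Gaussian signaling, we show that the maximum sum throughput is $\Theta(\min\{K,\log n\}\log nP)$, uniformly over $P\ge1$, $K\le n$ and $B=O(\log n)$. A tensor precoder gives each of $\Theta(\log n)$ systems the throughput $(m-\frac12-\epsilon)\log nP$, so the inverse-proportional penalty can be avoided. For arbitrary codes and message sets, we prove the upper bound $O\big((B+\log nK)\sqrt{K\log nK}\,\log nKP\big)$. Thus, with $O(\log n)$ bits per user, no code lets more than polylogarithmically many systems keep a fixed fraction of their interference-free throughput.

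## I. Introduction

Systems that share spectrum must control their mutual interference, and their ability to do so depends on what they know about the channel. Through reciprocity, a transmitter can measure its own links to all receivers. Learning the links of other transmitters is far more expensive. Opportunistic schemes therefore rely on local measurements and a few feedback bits.

Li and Nosratinia [1] analyzed this architecture for a secondary uplink with $n$ users and $m$ receive antennas, under interference power constraints at $N$ primary antennas. They showed that threshold selection with one-bit feedback attains the optimal growth rate $\frac{m}{N+1}\log n$. If $K$ systems protect one another in this way, their total throughput has pre-log below $2$, however large $K$ is.

This leaves two questions. Is the penalty caused by limited channel knowledge, or by the requirement that interference be weak? And how many systems can coexist if any code is allowed? Our answers are as follows.

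- **Gaussian signaling.** When $n\ge e^{CK}$, every system can achieve $(m-\frac12-\epsilon)\log nP$ with local knowledge alone. Conversely, the sum throughput is always $O\big((B+\log nK)\log nKP\big)$. Together these determine the order of the sum throughput at every $P\ge1$. At fixed power it can be as large as $\Theta(\log^2 n)$.

- **Arbitrary codes.** The sum throughput is at most $\sqrt K$ times $B+\log nK$ times logarithmic factors. The bound is non-asymptotic and covers lattice codes, interference decoding, and any message set. For $B=O(\log n)$, throughput linear in $K$ requires $K=O(\log^3n)$. In the $K$-user interference channel, it requires $B\ge K^{1/2-o(1)}$ bits per user.

Other scaling laws for underlay networks appear in [2], [3]. Opportunistic interference alignment [4], [5] gives $S\le m$ degrees of freedom per cell when there are $\omega(P^{(K-1)S})$ single-antenna users per cell. Tajer and Wang [6] give necessary conditions for user selection with single-user decoders. With global channel knowledge, alignment gives degrees of freedom linear in $K$ [7], even on constant channels [8]. Cadambe and Jafar [7] asked how much of this survives under limited knowledge. Lee, Tandon and Heath [9] obtain constant gains with local knowledge. The closest construction to ours is the subspace alignment of Suh and Tse [10], which uses Kronecker products on decomposable channels. We also use real signaling on complex channels, as in [11].

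Our results differ from these in three ways. First, the scheme works on a flat, constant channel, and its number of users does not depend on $P$. Second, the converses allow each user to know its own channels exactly, a case that finite-precision bounds [12] do not cover. Third, we know of no published upper bound for this model that is sublinear in $K$ and valid for arbitrary codes.

The Gaussian converse adapts the entropy argument for quantum random access codes [13], which was applied to locally decodable codes in [14]. It also uses a fixed point similar to that of [15]. The general converse uses the Kaimanovich–Vershik entropy inequality [16] and a random sampling of receivers in the spirit of [17]. Its main new step is the doubling argument of Lemma 3.

Logarithms are natural. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Throughout,
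$$\Lambda=\log(nKP).$$
Unless stated otherwise, constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on the antenna numbers.

Section II gives the model. Section III treats Gaussian signaling, Section IV treats arbitrary codes, and Section V concludes. The longer proofs are in the appendices.

## II. System Model

There are $K\ge2$ receivers with $m$ antennas and $nK$ transmitters with $t$ antennas. As in [1], the channel is fixed during a transmission block, and coding is done within a block. Over a block of $T$ symbols, receiver $j$ observes
$$Y_j=\sum_iH_{ji}X_i+Z_j,\qquad X_i\in\mathbb C^{t\times T}.\tag{1}$$
All entries of the $H_{ji}$ and $Z_j$ are independent $\mathcal{CN}(0,1)$. The receivers know the whole channel $H$. Transmitter $i$ knows $H_i=(H_{1i},\dots,H_{Ki})$.

Before each block, the transmitters may run a public, interactive protocol. The transcript so far determines who speaks next, and each bit is a function of that transcript and the speaker's $H_i$. No transmitter announces more than $B$ bits. Scheduling decisions may be any function of the final transcript $\pi$. Randomized protocols are covered by conditioning on their randomness. The uplink scheme of [1] has $B=1$.

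Transmitter $i$ has a message $W_{ji}$, possibly empty, for each receiver $j$. The messages are independent of one another and of $H$. The input $X_i$ is any function of transmitter $i$'s messages, private randomness, $H_i$ and $\pi$. It obeys the short-term constraint
$$\mathbb E\big[\|X_i\|_F^2\,\big|\,H\big]\le TP,\qquad P\ge1 .$$
With $W_j=(W_{ji})_i$, the maximum average throughput is
$$\mathcal R=\sup\ \frac1T\sum_{j=1}^KI(W_j;Y_j\mid H),\tag{2}$$
where the supremum is over all $T$, protocols and encoders. By Fano's inequality, $\mathcal R$ bounds every reliable sum rate.

In the *uplink*, $t=1$ and the transmitters form cells $\mathcal C_1,\dots,\mathcal C_K$ of $n$ users each. Users in $\mathcal C_j$ send only to receiver $j$. *Gaussian signaling* means that, given $H$, each $X_i$ is a zero-mean Gaussian vector in $\mathbb R^{2T}$, with any covariance depending on $(H_i,\pi)$. This includes scheduling, power control, symbol extension and improper signaling. Let $\mathcal R_G$ be the supremum (2) over this class.

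The inputs are independent given $H$. Hence, for each realization $h$,
$$\frac1TI\big((X_i)_i;Y_j\mid H=h\big)\le m\log\Big(1+P\sum_i\|h_{ji}\|_F^2\Big).\tag{3}$$
The mean and root mean square of the right side are $O(\Lambda)$. In particular, $\mathcal R=O(K\Lambda)$.

Both converses handle feedback through the standard rectangle property of protocols [18].

**Lemma 1.** *The event that the transcript equals $\pi$ has the form $\bigcap_i\{H_i\in\mathcal E_i\}$. Hence the transmitters are independent given $\pi$. With $p_i=\mathbb P(H_i\in\mathcal E_i)$, we have $\mathbb E_\pi[1/p_i]\le2^B$.*

*Proof.* Each announced bit constrains only its speaker's channel, which gives the product form. Next, $\mathbb E_\pi[1/p_i]\le\sum_\pi\prod_{i'\ne i}p_{i'}$. This sum is the expected number of transcripts consistent with the channels of the other transmitters. Given those channels, a transcript is determined by the at most $B$ bits of transmitter $i$. ∎

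## III. Coexisting MAC Channels

### A. Achievable Scheme

The scheme confines all foreign interference to a fixed subspace at each base station. All users transmit, and no feedback is used.

Regard the channel $h_{ji}\in\mathbb C^m$ as a vector in $\mathbb R^{2m}$, and let $\omega_{ji}=h_{ji}/|h_{ji}|$. Suppose a user spreads a real symbol over $2m$ slots, using the entries of $\omega_{ji}$ as the spreading sequence. Base station $j$ then receives a multiple of the symmetric matrix $\omega_{ji}\omega_{ji}^{\mathsf T}$. Taking the antisymmetric part removes any number of such users. A tensor product does this at all base stations at once, and higher powers reduce the cost.

Fix $r\ge1$. Let $\mathrm{Sym}^r$ be the space of symmetric tensors of order $r$ over $\mathbb R^{2m}$. It has dimension $d=\binom{2m+r-1}{r}$ and an orthonormal basis $e_1,\dots,e_d$. Take $T=d^K$ and identify $\mathbb R^T$ with $(\mathrm{Sym}^r)^{\otimes K}$.

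Give the users of each cell labels $a(i)\in\{1,\dots,d\}$ in cyclic order. User $i\in\mathcal C_k$ sends the real sequence
$$X_i=\sqrt{TP}\,u_i\,x_i,\qquad x_i=x_{1i}\otimes\cdots\otimes x_{Ki},\qquad
x_{ji}=\begin{cases}\omega_{ji}^{\otimes r},&j\ne k,\\ e_{a(i)},&j=k,\end{cases}\tag{4}$$
where $u_i\sim\mathcal N(0,1)$. Since $|x_i|=1$, the power constraint holds.

At base station $j$, this user arrives along $\omega_{ji}\otimes x_i\in\mathbb R^{2m}\otimes\mathbb R^T$. If $j\ne k$, the antenna factor and the $j$th time factor together form $\omega_{ji}^{\otimes(r+1)}\in\mathrm{Sym}^{r+1}$. All foreign users therefore lie in one fixed real subspace $\mathcal I_j$, with
$$\dim\mathcal I_j=\frac{2m+r}{r+1}\,T,\qquad \dim\mathcal I_j^\perp=(2m-1)\frac{r}{r+1}\,T.\tag{5}$$
The base station projects onto $\mathcal I_j^\perp$ and decodes its own users.

### B. Throughput Calculation

**Theorem 1.** *For every $m$ and $\epsilon>0$ there are $r$ and $C$ with the following property. If $n\ge e^{CK}$ and $P\ge1$, then scheme (4) gives every cell an average throughput of at least*
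$$\Big(m-\frac12-\epsilon\Big)\log(nP).$$

*Proof.* See Appendix A. ∎

**Remark 1.** At fixed $P$, the rule of [1] gives each cell $\frac{m}{(K-1)m+1}\log n+O(1)$. In Theorem 1 the pre-log does not depend on $K$. There is no conflict with the converse of [1], which limits the interference power at each antenna. Here the interference is strong on $\mathcal I_j$ and zero on its complement.

**Remark 2.** Letting $P\to\infty$ gives more than $m-1$ degrees of freedom per cell with a fixed number of users. For $S\le m-1$, this removes the condition $n=\omega(P^{(K-1)S})$ of [4]. The price is a symbol extension of length $d^K$.

### C. Upper Bound for Sum Throughput

**Theorem 2.** *For all $n\ge1$, $K\ge2$, $B\ge0$ and $P\ge1$,*
$$\mathcal R_G=O\big((B+\log nK)\,\Lambda\big).$$

*Proof.* See Appendix B. ∎

**Corollary 1.** *Uniformly over $2\le K\le n$, $P\ge1$ and $B=O(\log n)$,*
$$\mathcal R_G=\Theta\big(\min\{K,\log n\}\,\log nP\big).$$

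*Proof.* The upper bound follows from Theorem 2 and (3). For the lower bound, take $\epsilon=1/4$ in Theorem 1 and activate $\min\{K,\lfloor C^{-1}\log n\rfloor\}$ cells. If this number is below two, then $n$ is bounded and one active user suffices. ∎

### D. Discussion

Selection and alignment are limited by the same resource. After a suitable normalization, the total signal covariance of the users can carry only $O(B+\log nK)$ nats per dimension about their channels. Keeping a fixed fraction of one receiver's space clear uses a constant share of this amount. The channels to different receivers are independent, so the shares add.

## IV. Arbitrary Codes

Covariances do not describe the interference of a structured code. A sum of lattice codewords, for example, can have full covariance and still leave room for another signal. We therefore measure directly how well one signal hides another.

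### A. Visibility of Signals

A *signal* is a random matrix together with side information. When several signals are combined, their side information may be dependent. Given all of it, the matrices are drawn independently, each from its conditional law given its own side information. The *visibility* of $A$ through $N$ is
$$v(A\|N)=\frac1TI(A;A+N\mid\text{side information}).$$
The chain rule and data processing give
$$v(A+A'\|N)=v(A'\|N)+v(A\|A'+N),\qquad v(A\|N+N')\le v(A\|N).\tag{6}$$
Consequently $v$ is subadditive in its first argument, and
$$v(A\|N)\le v(A'\|N)+v(A\|A'+N).\tag{7}$$

We first construct one signal that hides everything a given set of receivers cannot see. Let $N_1,\dots,N_K$ be independent $m\times T$ signals, each containing an independent summand with $\mathcal{CN}(0,1)$ entries. Independently, let $G_1,\dots,G_K$ be Rayleigh $m\times t$ matrices, and let $\Xi$ be a $t\times T$ matrix with i.i.d. $\mathcal{CN}(0,nKP)$ entries. Put
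$$O_j=G_j\Xi-N_j .$$
For a set $S$ of receivers, let $U_S$ be the signal with matrix $\Xi$ whose side information consists of $G_j$, $O_j$ and the side information of $N_j$, for all $j\in S$. Write $U_S(g)$ for this signal conditioned on $(G_j)_{j\in S}=g$.

**Lemma 2.**

*(a) If $g=(g_j)_{j\in S}$ is part of the side information of $X$, and $\mathbb E\|X\|_F^2\le TP$, then*
$$v(X\|U_S(g))\le\frac1{nK}+\sum_{j\in S}v(g_jX\|N_j).$$

*(b) Let $S$ be a uniform $s$-subset, $1\le s<K$, and let $j$ be uniform outside $S$. Let $G$ be a fresh Rayleigh matrix, included in the side information. Then $\mathbb E\,v(GU_S\|N_j)=O(\Lambda/s)$.*

*(c) For any fixed unitary $\Psi$, the signals $\Psi U_S$ and $U_S$ have the same law, up to an invertible relabeling of side information.*

Part (a) hides a transmitter behind a signal matched to that transmitter's channel. We need one noise distribution that hides all transmitters. The next lemma replaces matched channels by independent ones.

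**Lemma 3 (doubling).** *Let the side information of a $t\times T$ signal $X$ contain independent variables $h^1,\dots,h^k$, and let $\mathbb E\|X\|_F^2\le TP$. For each $\ell$, let $U_\ell(\cdot)$ be a family of signals indexed by the values of $h^\ell$. Put*
$$V=Z_0+\sum_{\ell=1}^kU_\ell(\tilde h^\ell),$$
*where the $\tilde h^\ell$ are fresh independent copies of the $h^\ell$, and $Z_0$ has i.i.d. $\mathcal{CN}(0,1/K)$ entries. Then*
$$v(X\|V)\le2^{-k}\,t\log(1+2^kKP)+\frac12\sum_{\ell=1}^kv\big(X\|U_\ell(h^\ell)\big).$$

*Proof of Lemmas 2 and 3.* See Appendix C. ∎

### B. Upper Bound for Sum Throughput

**Theorem 3.** *For arbitrary codes and message sets, and all $n\ge1$, $K\ge2$, $B\ge0$ and $P\ge1$,*
$$\mathcal R=O\Big((B+\log nK)\sqrt{K\log nK}\;\Lambda\Big).$$

*Proof.* See Appendix D. ∎

The following corollaries come from substituting the target throughput into Theorems 1–3. Their constants may also depend on $\delta$.

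**Corollary 2.** *Fix $0<\delta<m-\frac12$, and consider the uplink with $K\le n$ and $B=O(\log n)$. At every $P\ge1$, the sum throughput $\delta K\log nP$*

- *is achievable if $K\le c\log n$, for a constant $c>0$;*
- *requires $K=O(\log n)$ under Gaussian signaling;*
- *requires $K=O(\log^3n)$ under arbitrary coding.*

**Corollary 3.** *In the $K$-user interference channel ($n=1$) with $B=O(\log K)$, the sum degrees of freedom are $O(\sqrt K\log^{3/2}K)$. For fixed $\delta>0$ and large $K$, a throughput of $\delta K\log KP$ requires $B=\Omega(\sqrt{K/\log K})$.*

### C. Discussion

Theorem 3 does not match Theorem 1. For arbitrary codes, the number of systems that can coexist lies between the orders $\log n$ and $\log^3n$, and we do not know whether Theorem 2 holds for all codes. We also leave open whether the half dimension lost in Theorem 1 can be recovered with a number of users independent of $P$. Coding across fading blocks is outside the model.

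## V. Conclusion

We studied how many multiuser systems can share a band using local channel knowledge and limited feedback. The inverse dependence of throughput on the number of protected antennas is avoidable: $\Theta(\log n)$ systems can coexist while each loses little more than half a receive dimension. This number is order-optimal for Gaussian signaling at every $P\ge1$, and arbitrary coding cannot raise it beyond $O(\log^3n)$.

## Appendix A: Proof of Theorem 1

Let $c_0=\mathbb P(|h_{ji}|\ge1)$. For $i\in\mathcal C_k$, put
$$z_i=\mathbf 1\{|h_{ki}|\ge1\}\;\omega_{ki}\otimes x_i .$$
These vectors are independent and have norm at most one.

The powers $\omega^{\otimes r}$ span $\mathrm{Sym}^r$, so their second moment on that space has a smallest eigenvalue $\gamma_r>0$. The factors of $z_i$ are independent, and each label occurs at least $\lfloor n/d\rfloor$ times. Thus, for $n\ge d$,
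$$\sum_{i\in\mathcal C_k}\mathbb E\,z_iz_i^{\mathsf T}\succeq\lfloor n/d\rfloor\frac{c_0}{2m}\gamma_r^{K-1}I\succeq ne^{-C_1K}I,$$
where $C_1>0$ depends only on $m$ and $r$.

The expected squared Frobenius deviation of $\sum_iz_iz_i^{\mathsf T}$ from its mean is at most $n$. By Chebyshev's inequality, with probability at least $1-4e^{2C_1K}/n$,
$$\sum_{i\in\mathcal C_k}z_iz_i^{\mathsf T}\succeq\tfrac n2e^{-C_1K}I .$$
The desired signal has covariance at least $TP$ times this sum. On $\mathcal I_k^\perp$ there is no interference, and the noise has variance $1/2$ per real dimension. By (5), the throughput on this event is at least
$$\Big(m-\frac12\Big)\frac r{r+1}\big(\log nP-C_1K\big).$$

If $n\ge e^{CK}$ with $C>2C_1$, the event fails with probability at most $4e^{2C_1-C}$. Also $C_1K\le(C_1/C)\log nP$. Choosing $r$ large and then $C$ large proves the theorem. ∎

## Appendix B: Proof of Theorem 2

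We use two standard facts.

**(F1)** [19, Lemma 3.4]. Independent bounded random symmetric matrices $A_i$ satisfy
$$\mathbb E\operatorname{tr}\exp\sum_iA_i\le\operatorname{tr}\exp\sum_i\log\mathbb Ee^{A_i}.$$

**(F2)** [20]. For positive semidefinite matrices, let
$$D(A,A')=\operatorname{tr}\big[A(\log A-\log A')-A+A'\big].$$
This function is nonnegative, jointly convex, and does not increase under measurement. In particular, if $0\preceq F\preceq I$, then $D(A,A')\ge D(\operatorname{tr}FA,\operatorname{tr}FA')$.

Fix the transcript $\pi$. Until Step 5, expectations involving users are conditional on $\pi$.

Treat $\mathbb C^T$ as a real space of dimension $2T$, and rescale so that the noise covariance is $I$. User $i$ then has covariance $Q_i=Q_i(H_i)$ with $\operatorname{tr}Q_i\le2TP$. Identify a channel $h\in\mathbb C^m$ with the real-linear map $x\mapsto h\otimes x$. Let $J$ denote multiplication by $\sqrt{-1}$, and put $Q^\circ=\frac12(Q+JQJ^{\mathsf T})$. If $h$ has a unitarily invariant law and $Q$ is fixed, then
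$$\mathbb E\,hQh^{\mathsf T}=\frac{\mathbb E|h|^2}{m}\,I_m\otimes Q^\circ.\tag{8}$$

With $c_0$ as in Appendix A, set
$$\gamma=\frac{c_0}{2m},\qquad\theta=\frac\gamma4,\qquad L=\frac{4\log K}{\gamma},\qquad M=nK^2P .$$

**Step 1: Normalizing the users.** For a positive definite $R$, a genie reveals each $X_i$ in independent Gaussian noise of covariance $R/L$. The remaining covariance is
$$\tilde Q_i=Q_i-Q_i(Q_i+R/L)^{-1}Q_i .$$
It is continuous and increasing in $R$, and is bounded above by both $Q_i$ and $R/L$.

Iterate $R\mapsto I+\sum_i\mathbb E\tilde Q_i^\circ$, starting from $I$. The sequence increases and is bounded by $I+\sum_i\mathbb EQ_i^\circ$. It therefore converges to a fixed point $R\succeq I$, which commutes with $J$ and has $\operatorname{tr}R\le4TnKP$. For this $R$, the matrices $\hat Q_i=R^{-1/2}\tilde Q_iR^{-1/2}$ satisfy
$$\hat Q_i\preceq I/L,\qquad R^{-1}+\sum_i\mathbb E\hat Q_i^\circ=I,\qquad\sum_i\mathbb E\operatorname{tr}\hat Q_i\le2T.\tag{9}$$

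The genie reveals $\frac12\mathbb E\sum_x\log(1+x)$ nats about user $i$, where $x$ runs over the eigenvalues of $LR^{-1/2}Q_iR^{-1/2}$. The eigenvalues of $L\hat Q_i$ are $x/(1+x)$. Considering $x\le M$ and $x>M$ separately gives
$$\log(1+x)\le\big(1+\log(1+M)\big)\frac x{1+x}+\frac xM .$$
By (9) and the power constraint, the total information revealed is $O(TL\Lambda)$.

**Step 2: Reduction to small eigenvalues.** Let $R_0=I_m\otimes R^{-1}$, and define
$$\Phi_j=R_0+\sum_{i\notin\mathcal C_j}h_{ji}\hat Q_ih_{ji}^{\mathsf T},\qquad\Delta_j=\sum_{i\in\mathcal C_j}h_{ji}\hat Q_ih_{ji}^{\mathsf T}.$$
Since $R$ is complex-linear, whitening by $R^{-1/2}$ commutes with the channels. Given the genie's observations, receiver $j$ thus obtains
$$\tfrac12\,\mathbb E\big[\log\det(\Phi_j+\Delta_j)-\log\det\Phi_j\big]$$
further nats about its cell.

Let $\nu_j$ count the eigenvalues of $\Phi_j$ below $\theta$, and let $\Phi_j'$ be obtained by raising them to $\theta$. Then
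$$\log\det(\Phi_j+\Delta_j)\le\log\det\Phi_j'+\operatorname{tr}\Delta_j/\theta .$$
The ordered eigenvalues of $\Phi_j$ dominate those of $R_0$. Using $\theta\le1$ and $\log y\le\log M+y/M$, we obtain
$$\log\det(\Phi_j+\Delta_j)-\log\det\Phi_j\le\frac{\operatorname{tr}\Delta_j}\theta+\nu_j\log M+\frac{4mT}K.\tag{10}$$

**Step 3: Passing to the mean.** Write $\check h=\mathbf 1\{|h|\ge1\}\,h/|h|$ and $A_{ji}=\check h_{ji}\hat Q_i\check h_{ji}^{\mathsf T}$. Then
$$0\preceq A_{ji}\preceq I/L,\qquad\Phi_j\succeq\check\Phi_j:=R_0+\sum_{i\notin\mathcal C_j}A_{ji}.$$
Let $\Pi_j$ project onto the eigenspaces of $\mathbb E\check\Phi_j$ with eigenvalue below $\gamma$, and let $\bar\nu_j$ be its rank.

Compress all matrices to the kernel of $\Pi_j$. Since $e^{-x}\le1-x/2$ on $[0,1]$, (F1) gives, on that subspace,
$$\mathbb E\operatorname{tr}e^{-L\check\Phi_j}\le\operatorname{tr}e^{-L\,\mathbb E\check\Phi_j/2}\le2mTe^{-L\gamma/2}.$$
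Each eigenvalue below $\theta$ contributes at least $e^{-L\theta}$ to the trace on the left. Eigenvalue interlacing now yields
$$\mathbb E\nu_j\le\bar\nu_j+2mT/K.\tag{11}$$

**Step 4: The information budget.** Let $h=(h_1,\dots,h_K)$ have the *unconditional* Rayleigh law, and put
$$\sigma(h)=\sum_i\frac{\mathbf 1\{h\in\mathcal E_i\}}{p_i}\,\hat Q_i(h).$$
Its mean is $\bar\sigma=\sum_i\mathbb E\hat Q_i$. Define
$$\sigma_j=\mathbb E[\sigma\mid h_j],\qquad\sigma_{\le j}=\mathbb E[\sigma\mid h_1,\dots,h_j],\qquad\chi_j=\mathbb ED(\sigma_j,\bar\sigma).$$
Averaging over $h_1,\dots,h_{j-1}$ and using joint convexity gives $\chi_j\le\mathbb ED(\sigma_{\le j},\sigma_{\le j-1})$. The right sides telescope. Since $\sigma\preceq(\sum_i1/p_i)I$ and $\operatorname{tr}\bar\sigma\le2T$,
$$\sum_j\chi_j\le\mathbb E\operatorname{tr}\sigma\log\sigma-\operatorname{tr}\bar\sigma\log\bar\sigma\le2T\log\sum_i\frac1{p_i}+\frac{2T}e.\tag{12}$$

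Take $F_j=\check h_j^{\mathsf T}\Pi_j\check h_j$, so that $0\preceq F_j\preceq I$. By (8) and (9),
$$a_j:=\mathbb E\operatorname{tr}F_j\sigma_j=\sum_i\mathbb E\operatorname{tr}\Pi_jA_{ji},\qquad b_j:=\mathbb E\operatorname{tr}F_j\bar\sigma=2\gamma\operatorname{tr}\Pi_j(I-R_0).$$
Let $w_j=\sum_{i\in\mathcal C_j}\mathbb E\operatorname{tr}\hat Q_i$. The definition of $\Pi_j$ gives $a_j-w_j+\operatorname{tr}\Pi_jR_0\le\gamma\bar\nu_j$. Since $2\gamma\le1$, it follows that
$$b_j-a_j\ge\gamma\bar\nu_j-w_j,\qquad b_j\le2\gamma\bar\nu_j .$$
If $w_j<\gamma\bar\nu_j/2$, then (F2) and Jensen's inequality give
$$\chi_j\ge a_j\log\frac{a_j}{b_j}-a_j+b_j\ge\frac{(b_j-a_j)^2}{2b_j}\ge\frac{\gamma\bar\nu_j}{16}.$$
In every case, therefore,
$$\gamma\bar\nu_j\le16\chi_j+2w_j.\tag{13}$$

**Step 5: Averaging over the transcript.** We have $\sum_jw_j\le2T$. By Lemma 1 and Jensen's inequality, $\mathbb E\log\sum_i1/p_i\le\log(nK2^B)$. Hence (11)–(13) give
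$$\sum_j\mathbb E\nu_j=O\big(T(B+\log nK)\big).$$

Choose $y=O(\log nK)$ such that $\mathbb E\big[|h_{ji}|^2;|h_{ji}|^2>y\big]\le1/(nK)$. By (9) and $\operatorname{tr}\hat Q_i\le2T$,
$$\sum_j\mathbb E\operatorname{tr}\Delta_j\le2Ty+2T .$$
Sum (10) over $j$, add the information revealed in Step 1, and divide by $T$. The result is $O((B+\log nK)\Lambda)$. ∎

## Appendix C: Proofs of Lemmas 2 and 3

**Proof of Lemma 2.** (a) Condition on the side information of $X$ and of the $N_j$. Then $X$ is independent of $O_S=(O_j)_{j\in S}$, and $g_j(X+\Xi)-O_j=g_jX+N_j$. Therefore
$$\begin{aligned}I(X;X+\Xi\mid O_S)&=I\big(X;\,X+\Xi,\,(g_jX+N_j)_{j\in S}\big)\\&\le I(X;X+\Xi)+\sum_{j\in S}I(X;g_jX+N_j).\end{aligned}$$
The inequality holds because the observations are independent given $X$. The first term has mean at most $\mathbb E\|X\|_F^2/(nKP)$.

(b) Let $\rho(S)=I(\Xi;O_S)/T$, conditioned on all the $G_j$ and the side information of all the $N_j$. The $O_j$ are independent given $\Xi$, so $\rho$ is increasing and submodular. Removing all but the Gaussian summand of each $N_j$ gives
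$$\rho(S)\le t\log(1+mnK^2P)=O(\Lambda).$$
Add receivers in uniformly random order. The expected increments of $\rho$ are nonincreasing, so the $(s+1)$th is $O(\Lambda/s)$. Since $G$ and $-G$ have the same law, $\rho(S\cup\{j\})-\rho(S)=v(GU_S\|N_j)$.

(c) Replacing $(\Xi,G_j)$ by $(\Psi\Xi,G_j\Psi^{-1})$ preserves the joint law and leaves every $O_j$ unchanged. ∎

**Proof of Lemma 3.** We define sums $\Sigma_\ell$ of $2^\ell$ copies of $X$, all sharing the values $h^{\ell+1},\dots,h^k$. Let $\Sigma_0=X$. For $\ell\ge1$, take two copies $\Sigma,\Sigma'$ of $\Sigma_{\ell-1}$ that are independent given $h^{\ell+1},\dots,h^k$, and put $\Sigma_\ell=\Sigma+\Sigma'$. The side information of a sum consists of that of all its terms. Let
$$V_\ell=Z_0+\sum_{a>\ell}U_a(\tilde h^a),\qquad\varphi_\ell=v(\Sigma_\ell\|V_\ell),\qquad w_\ell=v\big(X\|U_\ell(h^\ell)\big).$$
Each $\varphi_\ell$ is finite because $V_\ell$ contains $Z_0$. By (6),
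$$\varphi_\ell=v(\Sigma'\|V_\ell)+v(\Sigma\|\Sigma'+V_\ell)\ge\varphi_{\ell-1}+v(\Sigma\|\Sigma'+V_\ell).\tag{14}$$

The terms of $\Sigma'$ share one value $g$ of the $\ell$th variable. Put $U'=U_\ell(g)$. This signal has two properties.

- It is matched to every term of $\Sigma'$. By subadditivity, $v(\Sigma'\|U')\le2^{\ell-1}w_\ell$.
- The value $g$ is independent of $\Sigma$ and its side information. Hence $v(\Sigma\|U'+V_\ell)=\varphi_{\ell-1}$.

Applying (7) and then (6),
$$\varphi_{\ell-1}\le v(\Sigma'\|U'+V_\ell)+v(\Sigma\|\Sigma'+U'+V_\ell)\le2^{\ell-1}w_\ell+v(\Sigma\|\Sigma'+V_\ell).$$
Together with (14), this gives
$$2^{-(\ell-1)}\varphi_{\ell-1}\le2^{-\ell}\varphi_\ell+w_\ell/2 .$$
Summing over $\ell$ yields $v(X\|V)=\varphi_0\le2^{-k}\varphi_k+\frac12\sum_\ell w_\ell$.

Given the side information, the terms of $\Sigma_k$ are independent. Their total conditional variance has mean at most $2^kTP$. Thus $\varphi_k=v(\Sigma_k\|Z_0)\le t\log(1+2^kKP)$. ∎

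## Appendix D: Proof of Theorem 3

We construct a noise that hides the transmitters and is itself almost invisible at most receivers. Those receivers can then learn little.

Put $k=B+\lceil\log_2nK\rceil$ and $s=\lfloor\sqrt K\rfloor$. If $ks\ge K$, the theorem follows from (3). Otherwise, choose disjoint $s$-sets $S_1,\dots,S_k$ of receivers uniformly at random, and let $\mathcal S$ be their union. Independently, choose a uniformly random subset $\mathcal A$ of the transmitters. Fix these choices and the transcript $\pi$, averaging over them only where stated.

**Step 1: Background interference.** Give the signal $H_{ji}X_i$ the side information $(H_i,W_{ji})$. By Lemma 1, these signals are independent across $i$. Define
$$N_j=Z_j+\sum_{i\in\mathcal A}H_{ji}X_i,\qquad f_j(\mathcal A)=v\Big(\sum_{i\in\mathcal A}H_{ji}X_i\,\Big\|\,Z_j\Big).$$
For $i\notin\mathcal A$, let
$$\psi_{ji}=v(H_{ji}X_i\|N_j)=f_j(\mathcal A\cup\{i\})-f_j(\mathcal A).$$
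By (6), $f_j$ is increasing and submodular, with $f_j(\emptyset)=0$. Since $\mathcal A$ is uniform,
$$\mathbb E_{\mathcal A}\sum_{i\notin\mathcal A}\psi_{ji}=\mathbb E_{\mathcal A}\sum_{i\in\mathcal A}\big[f_j(\mathcal A)-f_j(\mathcal A\setminus\{i\})\big]\le\mathbb E_{\mathcal A}f_j(\mathcal A).$$
Averaging over $\pi$ and using (3), for every $j$,
$$\mathbb E\sum_{i\notin\mathcal A}\psi_{ji}=O(\Lambda).\tag{15}$$

**Step 2: A noise that hides the transmitters.** Build independent signals $U_{S_1},\dots,U_{S_k}$ as in Section IV-A, using independent copies of the $N_j$. Let
$$V=Z_0+\sum_{\ell=1}^kU_{S_\ell},$$
independent of the actual network.

For $i\notin\mathcal A$, give $X_i$ the side information $\big(H_i,(W_{ji})_{j\in\mathcal S}\big)$. Let $H_i^\ell=(H_{ji})_{j\in S_\ell}$. The messages affect an observation of $X_i$ only through $X_i$, so conditioning on more of them cannot increase visibility. Lemma 2(a) therefore gives
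$$v\big(X_i\|U_{S_\ell}(H_i^\ell)\big)\le\frac1{nK}+\sum_{j\in S_\ell}\psi_{ji}.$$

Given $\pi$, the blocks $H_i^\ell$ need not be independent. To apply Lemma 3, draw $H_i$ from its unconditional law, and let the user send zero when $H_i\notin\mathcal E_i$. The blocks are now independent Rayleigh matrices. The visibilities through $V$ and through each $U_{S_\ell}(H_i^\ell)$ are multiplied by exactly $p_i$. Applying Lemma 3 and dividing by $p_i$,
$$v(X_i\|V)\le\frac{t\log(1+2^kKP)}{2^kp_i}+\frac k{nK}+\sum_{j\in\mathcal S}\psi_{ji}.$$
Lemma 1 gives $\mathbb E\sum_i1/p_i\le2^k$. Also, $\mathcal S$ is independent of $(\pi,\mathcal A)$. By (15),
$$\mathbb E\sum_{i\notin\mathcal A}v(X_i\|V)=O(ks\Lambda).\tag{16}$$

**Step 3: This noise is nearly invisible.** For $j\notin\mathcal S$, let $\mu_j=v(GV\|N_j)$, where $G$ is a fresh Rayleigh matrix included in the side information. The summand $Z_0$ contributes at most $mt/K$. Subadditivity and Lemma 2(b) give
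$$\mathbb E\sum_{j\notin\mathcal S}\mu_j=O(Kk\Lambda/s).\tag{17}$$

**Step 4: One noise for all links into a receiver.** By the Gaussian tail bound, there is an integer $q=O(\sqrt{\log nK})$ such that, with probability at least $1-K^{-2}$, all links satisfy $\|H_{ji}\|\le q$. Call such a realization *good*. By (3) and the Cauchy–Schwarz inequality, the other realizations contribute $O(\Lambda)$ to (2).

Fix $j\notin\mathcal S$. For independent Rayleigh $m\times t$ matrices $F_1,\dots,F_m$, the event $\sum_aF_aF_a^\dagger\succeq I$ has a probability $c>0$ depending only on $m$ and $t$. We can therefore choose deterministic matrices in this event with
$$\sum_{a=1}^mv(F_aV\|N_j)\le m\mu_j/c .$$
Take independent copies $V_{ab}$ of $V$, for $a\le m$ and $b\le2q$, and put
$$V^{(j)}=\sum_{a,b}F_aV_{ab}.$$
By subadditivity,
$$v(V^{(j)}\|N_j)=O(q\mu_j).\tag{18}$$

For a good realization, the pseudo-inverse of $[F_1\cdots F_m]$ gives $H_{ji}=\sum_aF_aC_a$ with $\|C_a\|\le q$. Every square contraction is the mean of two unitaries, as one sees by writing its singular values as cosines. Hence $C_a$ is a sum of $2q$ unitaries $\Psi_{ab}$, and
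$$H_{ji}X_i+V^{(j)}=\sum_{a,b}F_a\big(\Psi_{ab}X_i+V_{ab}\big).\tag{19}$$
The unitaries are fixed given $H$. By Lemma 2(c) and the unitary invariance of $Z_0$, observing all the $\Psi_{ab}X_i+V_{ab}$ is statistically equivalent to observing
$$\hat X_i=(X_i+V_{ab})_{a,b}.$$
The law of this last observation does not depend on $j$.

**Step 5: Bounding the rates.** Condition on a good realization of $H$ and on the side information of the $V_{ab}$. Split $W_j$ into the messages $W_j'$ from outside $\mathcal A$ and the messages $W_j''$ from inside $\mathcal A$. By independence,
$$I(W_j;Y_j)\le I(W_j';Y_j\mid W_j'')+I(W_j'';Y_j\mid W_j').$$
The two terms have the same mean over $\mathcal A$, so it suffices to bound the first. Since $V^{(j)}$ is independent of the network,
$$\begin{aligned}I(W_j';Y_j\mid W_j'')&\le I\big(W_j',V^{(j)};\,Y_j+V^{(j)}\mid W_j''\big)\\&=I\big(V^{(j)};Y_j+V^{(j)}\mid W_j\big)+I\big(W_j';Y_j+V^{(j)}\mid W_j''\big).\end{aligned}\tag{20}$$

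The first term of (20) can only increase if the users outside $\mathcal A$ are removed from $Y_j$. Integrated over good realizations, it is therefore at most $T\,v(V^{(j)}\|N_j)$.

For the second term, use the chain rule over $i\notin\mathcal A$. In each summand, reveal $Z_j$ and all variables of the other users. By (19), the term is at most
$$\sum_{i\notin\mathcal A}I\big(W_{ji};H_{ji}X_i+V^{(j)}\big)\le\sum_{i\notin\mathcal A}I(W_{ji};\hat X_i).$$
The messages of user $i$ are independent, so
$$\sum_{j\notin\mathcal S}I(W_{ji};\hat X_i)\le I\big(X_i;\hat X_i\mid(W_{ji})_{j\in\mathcal S}\big).$$
The $2mq$ components of $\hat X_i$ are independent given $X_i$. The mean of the right side over $H$ is thus at most $2mqT\,v(X_i\|V)$.

Finally, the receivers in $\mathcal S$ contribute $O(ks\Lambda)$ by (3). Averaging over $\pi$, $\mathcal A$ and the $S_\ell$, and using (16)–(18),
$$\mathcal R=O\Big(qk\Lambda\Big(\frac Ks+s\Big)\Big)=O\big(qk\sqrt K\,\Lambda\big).$$
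Substituting $q=O(\sqrt{\log nK})$ and $k=O(B+\log nK)$ completes the proof. ∎
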